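# Transverse momentum distribution of soft gluons in cascades with arbitrary medium expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the small-$x$ transverse-momentum distribution of a gluon cascade obeying the BDIM equation in an expanding medium. The derivation covers finite-size splitting rates combined with the HTL collision kernel, a case previously studied by Monte Carlo methods. We prove that the distribution factorizes into the turbulent spectrum and a shape fixed entirely by the kernels at the time the jet leaves the medium. Equal effective path lengths therefore do not give equal broadening. For local splitting rates, the correct equivalent is a static medium at the exit temperature. With the simplified splitting kernel and diffusive broadening, we obtain the shape explicitly in terms of an Airy function, together with the first finite-$x$ correction to its width. Finally, we compute the energy outside a wide cone, whose cone-dependent part varies as the sixth root of the final quenching parameter.

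## 1 Introduction

An energetic parton crossing the quark-gluon plasma develops a cascade of medium-induced branchings, and elastic collisions deflect the products. The BDIM equation [1] describes both processes. Its energy spectrum has the turbulent form $1/\sqrt x$ at small energy fraction $x$ [2]. The angles of these soft gluons decide how much energy leaves a jet cone.

For a static medium, their typical transverse momentum was found in Refs. [3,4]. Blaizot, Fister and Mehtar-Tani [5] used a simplified splitting kernel to construct the distribution as a series in the number of collisions. They also obtained its moments in the diffusion approximation.

In an expanding medium, the soft energy spectrum scales with an effective path length $L_{\rm eff}$ [6,7]. Caucal, Iancu and Soyez [7] observed that broadening violates this scaling. For local rates they computed the average transverse momentum in the multiple-branching regime, which is governed by the late-time quenching parameter. Other studies have improved single-emission rates in evolving media [8,9] and followed jet thermalization numerically [10–12].

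Adhya, Kutak, Płaczek, Rohrmoser and Tywoniuk [13] simulated the fully differential equation with finite-size rates and Hard Thermal Loop (HTL) scattering. At equal $L_{\rm eff}$ they found very similar soft angular distributions in static and Bjorken media, the latter being somewhat narrower. They left the analytical form of the distribution open.

Here we derive that distribution in the soft limit, for a class of kernels containing those of Ref. [13] and for general expansion profiles. This extends Ref. [7] from an average to the full distribution. It extends Ref. [5] to time-dependent media and unsimplified kernels, with a proof of convergence. The method is to follow the ancestors of the observed gluon backwards in time. It uses standard probabilistic tools: tagged fragments [14], separation of large jumps, coupling, and the Lamperti time change [15,16].

Section 2 specifies the equation and the limit. Section 3 establishes the turbulent spectrum for time-dependent kernels. Section 4 contains the main result, Eq. (4.1), followed by the scaling law and the explicit solution. Section 5 treats jet cones, and Sec. 6 concludes.

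## 2 Gluon cascades in a time-dependent medium

Let $E$ be the initial energy, $\omega=xE$, $\bar\alpha=\alpha_sN_c/\pi$ and $t_*=\sqrt{E/\hat q_0}/\bar\alpha$. The medium acts for $t_0<t<t_0+L$. We define
$$
\tau=\frac{t-t_0}{t_*},\qquad \rho(\tau)=\sqrt{\frac{\hat q(\tau)}{\hat q_0}},\qquad \sigma(\tau)=\int_0^\tau d\tau'\,\rho(\tau').
\tag{2.1}
$$
A subscript $f$ denotes the value at the exit time $\tau_f=L/t_*$, so that $L_{\rm eff}=t_*\sigma_f$. A static medium has $\rho=1$. Bjorken expansion has $\hat q\propto T^3\propto1/t$, which gives $\rho=(1+\sigma/2\tau_0)^{-1}$ with $\tau_0=t_0/t_*$.

The distribution $D=x\,dN/dx\,d^2\mathbf k$ starts from $\delta(1-x)\delta^{(2)}(\mathbf k)$ and obeys
$$
\begin{aligned}
\partial_\tau D(x,\mathbf k,\tau)={}&\int_0^1 dz\,\tilde{\mathcal K}(z,\tau)\left[\frac1{z^2}\sqrt{\frac zx}\,D\Big(\frac xz,\frac{\mathbf k}z,\tau\Big)\Theta(z-x)-\frac z{\sqrt x}D(x,\mathbf k,\tau)\right]\\
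&+t_*\int\frac{d^2\mathbf l}{(2\pi)^2}\,w(\mathbf l,\tau)\big[D(x,\mathbf k-\mathbf l,\tau)-D(x,\mathbf k,\tau)\big].
\end{aligned}
\tag{2.2}
$$

**Splitting kernel.** We write $\tilde{\mathcal K}=h(z,\tau)/[z(1-z)]^{3/2}$ and assume the following.

> **(A)** $0\le h\le h_+$ everywhere, and $h\ge h_->0$ on a final interval $\tau_f-\delta_0\le\tau\le\tau_f$. For each $z$, $h(z,\tau)\to h(z,\tau_f)$ as $\tau\uparrow\tau_f$.

With $f=1-z(1-z)$ and $\kappa^2=f/[z(1-z)]$, the cases of interest are:

- the *finite-size* kernel, $h=f^{5/2}g$;
- the *local* kernel, $h=f^{5/2}\rho$;
- the *simplified* kernel, $h=\rho$.

The factor $g$ is determined by the solution of $\psi''=\frac i2\kappa^2\rho^2\psi$ with $\psi(0)=0$ (cf. Ref. [17]):
$$
g=\frac2\kappa\,{\rm Re}\,\frac{\psi''}{\psi'}=\frac{\kappa^3\rho^2}{2|\psi'|^2}\int_0^\tau d\tau'\,\rho^2|\psi|^2 .
\tag{2.3}
$$
The second equality follows by integrating $(\psi\bar\psi')'=|\psi'|^2-\frac i2\kappa^2\rho^2|\psi|^2$.

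For static and Bjorken media, Eq. (2.3) gives the trigonometric and Bessel rates of Ref. [13]. It shows that they are positive and continuous for $\tau>0$. Their large-argument expansions show that $g$ is bounded, and that $g\to\rho$ as $\kappa\to\infty$ uniformly on $[\tau_f/2,\tau_f]$. Since $\kappa\ge\sqrt3$ and $3/4\le f\le1$, they satisfy (A).

**Collision kernel.** We measure momenta in units of $Q$, where
$$
Q^2=\hat q_0t_*\sqrt x=\sqrt{\hat q_0\omega}/\bar\alpha .
$$
Collisions then enter through the dimensionless dipole cross section
$$
\nu(b,\tau)=t_*\sqrt x\int\frac{d^2\mathbf l}{(2\pi)^2}\,w(\mathbf l,\tau)\big(1-e^{i\mathbf l\cdot\mathbf b/Q}\big)\ge0 .
\tag{2.4}
$$

> **(B)** $\nu$ is continuous, and $\nu(b,\tau)\le Cb$ on every bounded range of $b$.

In the diffusion approximation, $\nu=\rho^2b^2/4$. The HTL kernel $w=4\pi\hat q/[\mathbf l^2(\mathbf l^2+m_D^2)]$ gives
$$
\nu=\frac{2\rho^2}{\mu^2}\Big[K_0(\mu b)+\gamma_E+\ln\frac{\mu b}2\Big],\qquad \mu=\frac{m_D(\tau)}Q .
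\tag{2.5}
$$
Both satisfy (B).

**Soft limit.** We take $x\to0$ with $h$, $\nu$ and $\tau_f$ fixed. The branching time $t_*\sqrt x$ of the observed gluon is then short compared with the path length and the expansion time.

For diffusion, this is simply $x\to0$ in a given medium. For HTL scattering, it means $E\to\infty$ at fixed $\omega$ and temperature, with lengths measured in units of $t_*$. The ratio $m_D/Q$ is arbitrary and is kept exactly. Below, $C$ denotes constants independent of $x$.

## 3 Scaling of the soft energy spectrum

We first show that, under (A), the spectrum $D(x,\tau)=\int d^2\mathbf k\,D(x,\mathbf k,\tau)$ satisfies
$$
\sqrt x\,D(x,\tau)\longrightarrow F_0,\qquad 0<F_0<\infty,
\tag{3.1}
$$
as $x\to0$ and $\tau\uparrow\tau_f$ jointly.

**The ancestor process.** Equation (2.2) is the master equation of a tagged gluon, and $D$ is its probability density. Its energy fraction jumps from $X$ to $zX$ at the rate $X^{-1/2}z\tilde{\mathcal K}\,dz$. Splittings preserve its angle, and a collision adds $\mathbf l/(XE)$ to it. The rate of jumps from $y$ into $dx$ is
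$$
\sqrt{y/x}\;j(x,y,\tau)\,dx,\qquad j(x,y,\tau)=\frac{h(x/y,\tau)}{(y-x)^{3/2}} .
\tag{3.2}
$$

Define the ancestor $\hat X_s$ as the increasing process that starts at $x$ and jumps from $x'$ into $dy$ at the rate $j(x',y,\tau-s)\,dy$. It is allowed to exceed 1. We denote its average by $\hat{\mathbb E}$.

Substituting $y=x'/z$ turns its rate into $x'^{-1/2}z\tilde{\mathcal K}\,dz$. With a cutoff $z<1-\epsilon$, the two processes thus have the same no-branching factors. The square roots in Eq. (3.2) telescope along a path. Hence a forward path from $y$ to $x$ has $\sqrt{y/x}$ times the weight of the reversed ancestor path.

This identity survives the limit $\epsilon\to0$. Both processes converge, because $\int dz\,z|\ln z|\tilde{\mathcal K}<\infty$ and the rates are Lipschitz in $\ln X$ away from $X=0$.

We shall compare $\hat X$ with the stable process $S_s$, which has jump rate $\Delta^{-3/2}d\Delta$ and density
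$$
p_s(\Delta)=s\,\Delta^{-3/2}e^{-\pi s^2/\Delta},\qquad \mathbb E[1/S_s]=\frac1{2\pi s^2}.
\tag{3.3}
$$
Adding jumps at random shows that $\hat X_s-x$ is stochastically smaller than $S_{h_+s}$. Deleting jumps shows that it is stochastically larger than $S_{h_-s}$ within the final interval of (A).

**Replacing the initial condition by a bounded source.** Put $d=X-\frac12$, and call a forward jump *large* if its size exceeds $d^2$. Let $\tau_1$ be the time of the first large jump.

Any other jump has size $\Delta\le d^2\le d/2$. It increases $d^{-3}$ by at most $48\Delta/d^4$, and its rate is at most $\sqrt2\,h_+\Delta^{-3/2}d\Delta$. With large jumps switched off, $d^{-3}$ therefore has drift at most $96\sqrt2\,h_+d^{-3}$, so
$$
\mathbb E\,[d^{-3}]\le 8\,e^{96\sqrt2\,h_+\tau}.
\tag{3.4}
$$
The same bound holds if the process is stopped when $d$ falls below any positive level. Thus $d$ stays away from zero on almost every path without large jumps. It follows that $X>\frac12$ before $\tau_1$. Moreover $\mathbb P(\tau_1>\tau_f)>0$, since the rate of large jumps is bounded along each such path.

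The first large jump deposits probability $y^{-1/2}H(y,\tau)\,dy\,d\tau$, where
$$
H(y,\tau)=\mathbb E\Big[\sqrt{X_\tau}\;j(y,X_\tau,\tau)\,\Theta(X_\tau-y-d^2)\,\Theta(\tau_1-\tau)\Big].
$$
Here $j\le h_+d^{-3}$, so Eq. (3.4) gives $H\le H_+<\infty$. Reversing the path after $\tau_1$, we obtain for $x\le\frac12$
$$
\sqrt x\,D(x,\tau)=F(x,\tau)\equiv\int_0^\tau ds\;\hat{\mathbb E}\,H(\hat X_s,\tau-s)\le H_+\tau_f .
\tag{3.5}
$$
We use this path representation to define the densities pointwise in $x$.

For $y\le\frac14$ in the final interval, $H\ge h_-\mathbb P(\tau_1>\tau_f)/\sqrt2$. An ancestor starting below $\frac18$ stays below $\frac14$ for a fixed short time with probability at least $\frac12$. Hence $F$ is bounded away from zero near $(0,\tau_f)$.

**Existence of the limit.** In the final interval, $j(x,y,\tau)\ge h_-y^{-3/2}$ for all $y>x$. Take two ancestors starting at $x$ and $x'$. Realize this part of their rates by common Poisson points $(s,y)$, each of which moves to $y$ any ancestor lying below $y$. Let the remaining jumps be independent. The ancestors merge at the rate $2h_-/\sqrt{\max(\hat X,\hat X')}$, and we keep them together afterwards.

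Let $\Sigma=\hat X+\hat X'$. Consider the quantity equal to $\Sigma^\gamma$ before merging and to zero afterwards. Before merging, its drift is at most
$$
2(h_+c_\gamma-h_-)\,\Sigma^{\gamma-1/2},\qquad c_\gamma=\int_0^\infty \frac{d\Delta}{\Delta^{3/2}}\big[(1+\Delta)^\gamma-1\big].
$$
Since $c_\gamma\to0$ as $\gamma\to0$, we can choose $0<\gamma<\frac12$ with $2h_+c_\gamma\le h_-$. Let $U_s$ be the event of no merging by time $s$. Then
$$
\mathbb E[\Sigma_\delta^\gamma;U_\delta]+h_-\int_0^\delta ds\,\mathbb E[\Sigma_s^{\gamma-1/2};U_s]\le(x+x')^\gamma .
$$
The first term controls paths with $\Sigma_\delta\ge1$, and the second those with $\Sigma_\delta<1$. This bounds $\mathbb P(U_\delta)$, and Eq. (3.5) gives
$$
|F(x,\tau)-F(x',\tau)|\le H_+\delta+H_+\tau_f\,(x+x')^\gamma\Big(1+\frac1{h_-\delta}\Big)
\tag{3.6}
$$
whenever $\tau-\delta\ge\tau_f-\delta_0$.

To compare different times, take $x\le\epsilon$ and $\tau\ge\tau_f-\epsilon$. With $s=\tau-\tau_f+\epsilon$, the Markov property gives
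$$
F(x,\tau)=\hat{\mathbb E}F(\hat X_s,\tau_f-\epsilon)+O(\epsilon).
$$
As $\epsilon\to0$, $\hat X_s\to0$ in probability, uniformly over these starting points. Letting $\epsilon\to0$ and then $\delta\to0$ in Eq. (3.6) shows that the oscillation of $F$ near $(0,\tau_f)$ vanishes. This proves Eq. (3.1).

For the local and simplified kernels, $F_0$ depends on the profile only through $\sigma_f$ [6,7]. In the simplified case $\sqrt x\,D=p_\sigma(1-x)$ [2], so $F_0=\sigma_fe^{-\pi\sigma_f^2}$.

## 4 Fully differential spectra at small $x$

Let $Y_r$ start at 1 and jump from $Y$ to $Y/z$ at the rate $Y^{-1/2}z\tilde{\mathcal K}(z,\tau_f)\,dz$. It is the ancestor energy in units of $\omega$, with the kernel frozen at the exit time.

**Main result.** *Under (A) and (B), for every $\mathbf b$,*
$$
\boxed{\;\lim_{x\to0}\sqrt x\int d^2\mathbf k\;e^{-i\mathbf b\cdot\mathbf k/Q}D(x,\mathbf k,\tau_f)=F_0\,\chi(b),\qquad
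\chi(b)=\mathbb E\exp\Big[-\int_0^\infty dr\,\nu\Big(\frac b{Y_r},\tau_f\Big)\Big].\;}
\tag{4.1}
$$
*The normalized distribution of $\mathbf u=\mathbf k/Q$ converges to the law with characteristic function $\chi$. The earlier history of the medium enters the solution only through $F_0$ and the kernels at $\tau_f$.*

**Proof.** Given the energy path, the collisions form a Poisson process. A kick $\mathbf l$ received at energy fraction $X$ contributes $\mathbf l\,x/X$ to the final momentum. The characteristic function for that path is therefore
$$
\exp\Big[-x^{-1/2}\int_0^{\tau_f} d\tau\,\nu(bx/X_\tau,\tau)\Big].
$$
Before $\tau_1$ we have $X>\frac12$, so by (B) this part of the exponent is $O(\sqrt x)$. Reversing the rest of the path as in Eq. (3.5), the expression under the limit in Eq. (4.1) becomes
$$
\int_0^{\tau_f}ds\;\hat{\mathbb E}\big[e^{-A_s}H(\hat X_s,\tau_f-s)\big]+O(\sqrt x),\qquad
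A_s=\frac1{\sqrt x}\int_0^sds'\,\nu\Big(\frac{bx}{\hat X_{s'}},\tau_f-s'\Big).
\tag{4.2}
$$

Set $s_1=N\sqrt x$ with $N$ fixed. By Eq. (3.3) and the monotonicity of $\hat X$, we have $\hat{\mathbb E}[1/\hat X_s]\le C/\min(s,\delta_0)^2$. With (B), this gives
$$
\hat{\mathbb E}\,[A_{\tau_f}-A_{s_1}]\le C\sqrt x\int_{s_1}^{\tau_f}\frac{ds}{\min(s,\delta_0)^2}\le C\Big(\frac1N+\sqrt x\Big).
\tag{4.3}
$$
So only the last few branching times matter.

In Eq. (4.2), drop the range $s<s_1$ and replace $A_s$ by $A_{s_1}$. Since $H$ is bounded, the Markov property at $s_1$ leaves
$$
\hat{\mathbb E}\big[e^{-A_{s_1}}F(\hat X_{s_1},\tau_f-s_1)\big]+O\big(N^{-1}+N\sqrt x\big).
\tag{4.4}
$$
The factor $F$ is bounded and tends to $F_0$ in probability, by Eq. (3.1).

The rescaled process $Y^{(x)}_r=\hat X_{r\sqrt x}/x$ has the rates of $Y$, with $\tau_f$ replaced by $\tau_f-r\sqrt x$. Construct both from the same Poisson points by accepting or rejecting jumps, and put
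$$
m(r)=\mathbb E\sup_{r'\le r}\big|\ln Y^{(x)}_{r'}-\ln Y_{r'}\big| .
$$
Since $Y^{-1/2}$ is bounded and Lipschitz in $\ln Y$ for $Y\ge1$, we have for $r\le N$
$$
m(r)\le C\int_0^r dr'\,m(r')+\int_0^N dr'\int_0^1 dz\,z|\ln z|\,\big|\tilde{\mathcal K}(z,\tau_f-r'\sqrt x)-\tilde{\mathcal K}(z,\tau_f)\big| .
$$
The last term vanishes as $x\to0$, by (A) and dominated convergence. Gronwall's inequality gives $m(N)\to0$. Hence $A_{s_1}$ converges in law to $\int_0^Ndr\,\nu(b/Y_r,\tau_f)$. Taking $x\to0$ and then $N\to\infty$ in Eq. (4.4) gives Eq. (4.1).

Finally, (B) and Eq. (3.3) give $1-\chi(b)\le Cb\int dr\,\mathbb E[1/Y_r]\le Cb$. Thus $\chi$ is continuous at zero, and Lévy's continuity theorem yields convergence of the distribution. ∎

**Width and moments.** Introduce the clock $d\lambda=Y^{-1/2}dr$ [15]. Then $\xi_\lambda=\ln Y$ has independent stationary increments, with
$$
\mathbb E\,e^{-p\xi_\lambda}=e^{-\lambda\Phi(p)},\qquad \Phi(p)=\int_0^1dz\,z\,\tilde{\mathcal K}(z,\tau_f)(1-z^p).
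\tag{4.5}
$$
Define $I=\int_0^\infty dr\,Y_r^{-2}=\int_0^\infty d\lambda\,e^{-3\xi_\lambda/2}$. Ordering the $n$ integration times gives the standard formula [16]
$$
\mathbb E\,I^n=\frac{n!}{\prod_{j=1}^n\Phi(3j/2)} .
\tag{4.6}
$$
For diffusion, $\chi=\mathbb E\,e^{-\rho_f^2Ib^2/4}$. The limit law is then a mixture of Gaussians of mean square momentum $\Lambda^2Z$, where
$$
\Lambda^2=\frac{\rho_f^2\,Q^2}{\Phi(3/2)},\qquad Z=\Phi(3/2)\,I,\qquad \mathbb EZ=1 .
\tag{4.7}
$$

For HTL scattering, $\nu=\frac14\rho^2b^2[\ln b^{-2}+O(1)]$ at small $b$. Also $\nu\le Cb^{3/2}$, so the second-order term of the exponential in Eq. (4.1) is $O(b^3)$. Therefore
$$
1-\chi(b)=\frac{\Lambda^2}{4Q^2}\,b^2\big[\ln b^{-2}+O(1)\big].
\tag{4.8}
$$
The same scale $\Lambda^2$ now multiplies the Coulomb logarithm.

The simplified kernel has $\Phi(3/2)=4\rho_f$. This reproduces the known width $\Lambda^2=\sqrt{\hat q_f\omega}/(4\bar\alpha)$ [3,7]. For the local kernel, expanding $f^{5/2}$ gives
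$$
\frac{\Phi(3/2)}{\rho_f}=4+\sum_{j\ge1}(-1)^j\binom{5/2}{j}\Big[B\big(j+\tfrac12,j-\tfrac12\big)-B\big(j+2,j-\tfrac12\big)\Big]=4-1.260+0.178-0.006-\dots\approx2.91 ,
$$
so its $\Lambda^2$ is larger by 37%.

**The scaling law.** For the local and simplified kernels, $\chi$ is that of a static medium at the exit temperature, while $F_0$ depends only on $\sigma_f$. The whole soft distribution, including its normalization, therefore coincides with that of a static medium with
$$
T_{\rm stat}=T_f,\qquad L_{\rm stat}=L_{\rm eff}/\rho_f .
\tag{4.9}
$$
This holds for both collision kernels. If one compares instead with a static medium at the initial temperature $T_0$ and of length $L_{\rm eff}$, as in Ref. [13], one finds
$$
\frac{\Lambda^2_{\rm Bjorken}}{\Lambda^2_{\rm static}}=\rho_f=\frac1{1+L_{\rm eff}/2t_0}.
\tag{4.10}
$$

| $t_0$ [fm] | $L_{\rm eff}$ [fm] | $\rho_f$ | $T_f/T_0$ | $L_{\rm stat}$ [fm] |
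|---|---|---|---|---|
| 0.6 | 4 | 3/13 | 0.38 | 17.3 |
| 0.6 | 6 | 1/6 | 0.30 | 36 |
| 1.0 | 4 | 1/3 | 0.48 | 12 |
| 1.0 | 6 | 1/4 | 0.40 | 24 |

*Table 1: Equations (4.9) and (4.10) for the Bjorken profiles of Ref. [13].*

Finite-size rates do not restore scaling in $L_{\rm eff}$. Let $t_0\to0$ at fixed $L_{\rm eff}$. The Bjorken rate then satisfies
$$
g/\rho_f\to{\rm Re}\big[(i-1)J_1(a)/J_0(a)\big],\qquad a=(1-i)\kappa\sigma_f/2 .
$$
This limit tends to 1 at large $\kappa$. By Fatou's lemma, $\Phi(3/2)/\rho_f$ stays bounded away from zero. Equation (4.7) then gives $\Lambda^2_{\rm Bjorken}/\Lambda^2_{\rm static}=O(\rho_f)\to0$.

**Explicit solution.** Take the simplified kernel with diffusion. Equation (4.5) gives $\Phi(p)=2\sqrt\pi\,\rho_f\,\Gamma(p+\frac12)/\Gamma(p)$. In this case $I$ belongs to a family of stable functionals that Letemplier and Simon [18] represent as infinite products of Beta variables. For our exponents a finite form can be found directly.

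Because $\Gamma(\frac{3j}2)=(\frac{3j}2-1)\,\Gamma(\frac{3(j-1)}2+\frac12)$, the product in Eq. (4.6) telescopes:
$$
\mathbb EZ^n=n!\Big(\frac3{\sqrt\pi}\Big)^n\frac{\sqrt\pi\,\Gamma(n+\frac13)}{\Gamma(\frac13)\Gamma(\frac{3n+1}2)}
=\Big(\frac{16}{3\pi}\Big)^{n/2}\,\Gamma\Big(1+\frac n2\Big)\frac{\Gamma(\frac56)\,\Gamma(\frac23+\frac n2)}{\Gamma(\frac23)\,\Gamma(\frac56+\frac n2)} .
\tag{4.11}
$$
The second form follows from the duplication and triplication formulas.

These moments grow more slowly than $n!$, so they determine the law. They show that $3\pi Z^2/16$ is the product of a unit exponential variable and an independent ${\rm Beta}(\frac23,\frac16)$ variable $\beta$. Setting $a=3\pi y^2/16$ and $\beta=1/(1+v)$,
$$
\mathbb P(Z>y)=\mathbb E\,e^{-a/\beta}\propto e^{-a}\int_0^\infty \frac{dv\;e^{-av}}{[v(1+v)]^{5/6}}\propto a^{1/3}e^{-a/2}K_{1/3}(a/2).
$$
We express $K_{1/3}$ through the Airy function and normalize at $y=0$. The fraction of gluons with $\mathbf k^2>\zeta\Lambda^2$ is $G(\zeta)=\mathbb E\,e^{-\zeta/Z}$. Integrating by parts,
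$$
\boxed{\;G(\zeta)=\frac{\zeta}{{\rm Ai}(0)}\int_0^\infty\frac{dy}{y^2}\,\exp\Big(-\frac\zeta y-\frac{3\pi y^2}{32}\Big)\,{\rm Ai}\Big[\Big(\frac{3\sqrt\pi\,y}8\Big)^{4/3}\Big].\;}
\tag{4.12}
$$

The density $\eta=-G'$ has Mellin transform $\langle\zeta^s\rangle=\Gamma(1+s)\,\mathbb EZ^s$, given by Eq. (4.11) with $n\to s$. It decays exponentially along vertical lines, so the inversion contour can be moved past the poles at $s=-1,-\frac43,-2$. This yields
$$
\eta(\zeta)=\frac{3\pi}4-6\Big(\frac{3\pi}{16}\Big)^{2/3}\frac{\Gamma(\frac13)\Gamma(\frac56)}{\Gamma(\frac16)}\,\zeta^{1/3}+O(\zeta\ln\zeta).
\tag{4.13}
$$
The distribution thus has a $|\mathbf k|^{2/3}$ cusp on the jet axis. Its peak is $3\pi/4$ times that of the Gaussian of equal width used in Ref. [3].

At large $\zeta$, the integral is dominated by the minimum of $\zeta/y+3\pi y^2/16$, so
$$
\ln G\sim-\tfrac34(3\pi)^{1/3}\zeta^{2/3}.
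$$
For the static medium, the integer moments and the exponent $2/3$ go back to Ref. [5].

**Finite-$x$ correction.** In the same model, the ancestor is $x+S_s$ when time is measured by $\sigma$. Regard $\rho$ as a twice continuously differentiable function of $\sigma$. Path reversal gives the exact formula (cf. Refs. [3,7])
$$
\langle \mathbf k^2\rangle=\hat q_0t_*x^2\int_0^{\sigma_f}\!ds\int_0^{1-x}\!d\Delta\,\frac{p_s(\Delta)}{(x+\Delta)^2}\;\frac{\rho(\sigma_f-s)\,p_{\sigma_f-s}(1-x-\Delta)}{p_{\sigma_f}(1-x)} .
\tag{4.14}
$$

The region $\Delta>\frac14$ contributes $O(x^2)$, by the convolution property of $p_s$. So does the region $\Delta\le\frac14$, $s>\sigma_f/2$, where the integrand is bounded. In the remaining region, the last ratio equals $\rho_f[1-\ell s+O(x+\Delta+s^2)]$, with
$$
\ell=\frac d{d\sigma}\ln\big(\rho\,\sigma e^{-\pi\sigma^2}\big)\Big|_{\sigma_f}.
$$
The integrals $\int_0^\infty ds\,s^np_s(\Delta)$ equal $1/(2\pi\sqrt\Delta)$, $1/(4\pi)$ and $\sqrt\Delta/(2\pi^2)$ for $n=0,1,2$. Integrating over $\Delta$ gives
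$$
\langle \mathbf k^2\rangle=\frac{\sqrt{\hat q_f\,\omega}}{4\bar\alpha}\Big[1-\frac{\ell}\pi\sqrt x+O(x)\Big].
\tag{4.15}
$$
For Bjorken expansion, $\ell=1/\sigma_f-1/(\sigma_f+2\tau_0)-2\pi\sigma_f$.

## 5 Gluon energy inside and outside a jet cone

We now use the diffusion approximation, with $\theta=|\mathbf k|/\omega$ and $\theta_0^2=\hat q_0t_*/E^2$.

**Ordering at all $x$.** Take the local or simplified kernel, and let $\rho$ decrease from 1. As a function of $\sigma$, the energy path has the same law for every profile. Given this path, the angle is Gaussian with mean square
$$
\theta_0^2\int_0^{\sigma_f} d\sigma\,\rho/X^2 .
$$
This lies between $\rho_f$ and 1 times its static value.

Let $P(R)$ be the fraction of the energy in any chosen $x$-bin that lies within $\theta<R$. At equal $L_{\rm eff}$ and $T_0$,
$$
P_{\rm static}(R)\le P_{\rm expanding}(R)\le P_{\rm static}(R/\sqrt{\rho_f}).
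\tag{5.1}
$$
In this model, the narrowing noticed in Ref. [13] therefore holds for every bin and every cone. By Eq. (4.7), the soft limit saturates the upper bound.

**Wide cones.** Take any splitting kernel obeying (A). Let $\mathcal E_{\rm flow}=1-\int dx\,D(x,\tau_f)$ be the energy fraction that has reached $x=0$. We count it as lying outside every cone.

A gluon with $x>0$ lies outside the cone when $\mathbf u^2>(R/\theta_0)^2x^{3/2}$. Setting $x=(\theta_0/R)^{4/3}y$, we find
$$
\mathcal E_{\rm out}(R)-\mathcal E_{\rm flow}=\Big(\frac{\theta_0}R\Big)^{2/3}\int_{x\le1/2}\frac{dy}{\sqrt y}\,F(x,\tau_f)\,\mathbb P_x(\mathbf u^2>y^{3/2})+O\Big(\frac{\theta_0^2}{R^2}\Big).
$$
The remainder is Chebyshev's bound on the gluons with $x>\frac12$.

The estimate (4.3) with $N=1$ gives $F\langle\mathbf u^2\rangle_x\le C$. The integrand is therefore bounded by $Cy^{-1/2}\min(1,y^{-3/2})$. Dominated convergence and Eq. (4.1) give, for $R/\theta_0\to\infty$,
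$$
\mathcal E_{\rm out}(R)=\mathcal E_{\rm flow}+2F_0\,\big\langle|\mathbf u|^{2/3}\big\rangle\Big(\frac{\theta_0}R\Big)^{2/3}[1+o(1)],
\tag{5.2}
$$
where the average is taken in the limit law.

For the simplified kernel, Eq. (4.11) at $n=\frac13$ turns this into
$$
\mathcal E_{\rm out}(R)=1-e^{-\pi\sigma_f^2}+\frac{(2\pi)^{4/3}}{3^{13/6}}\;\sigma_f\,e^{-\pi\sigma_f^2}\Big(\frac{\hat q_f}{\bar\alpha^2E^3R^4}\Big)^{1/6}[1+o(1)] .
\tag{5.3}
$$
The power of $R$ is the one implied by the parametric estimates of Refs. [2–4]. Its coefficient depends on the full shape of the distribution.

At fixed $L_{\rm eff}$, expansion leaves the flow term unchanged and multiplies the second term by $\rho_f^{1/3}$. In Table 1 this factor lies between 0.55 and 0.69, although $\Lambda^2$ drops by a factor of three to six.

## 6 Conclusions and outlook

We have solved the soft limit of the collinear BDIM equation in a time-dependent medium. The results are the following.

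- The normalized transverse-momentum distribution is fixed by the kernels at the exit time, Eq. (4.1). This includes the finite-size and HTL kernels of Ref. [13].
- Scaling in $L_{\rm eff}$ is not an asymptotic property of the angular distribution. For local rates it is replaced by Eq. (4.9).
- For the simplified kernel with diffusion, the distribution is Eq. (4.12), and the leading correction to its width is Eq. (4.15).
- In that model, the energy outside a wide cone depends on the final density only through $\hat q_f^{1/6}$ at fixed $L_{\rm eff}$, Eq. (5.3). Energy loss can thus scale approximately even when the angular width does not.

These are statements about Eq. (2.2), which omits quarks, thermalization and momentum transfer during branching. Their physical range lies above the thermal and Bethe–Heitler scales. For general kernels we have proved convergence without a rate, and we have made no numerical comparison with the bin $0.01<x<0.1$ of Ref. [13].

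Finite-$x$ effects may contribute to the similarity observed in that bin, and so may screening. Per unit $\sigma$, the HTL rate in the expanding medium is
$$
\frac{4\pi\hat q_0\,\rho}{\mathbf l^2\,(\mathbf l^2+m_{D0}^2\,\rho^{4/3})} .
$$
It is smaller than the static rate by $\rho$ for hard transfers, but larger by $\rho^{-1/3}$ for soft ones. Separating these effects, and testing Eq. (4.9) with local rates, would be natural tasks for a Monte Carlo study.
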